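# Counting and Sampling Arbitrary Motifs Within a Fixed Polynomial of the Instance Optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many degree, neighbor, pair and uniform edge queries are needed to approximately count, or to sample, the copies of a motif $H$ in a graph $G$. Let $\mathrm{OPT}_H(G)$ be the cost on $G$ of the best correct counting algorithm, which may be designed with $G$ in mind. Earlier algorithms for arbitrary motifs can cost $\mathrm{OPT}_H(G)^{\Omega(|H|)}$.

We give one algorithm that makes $\tilde O(\mathrm{OPT}_H(G)^{10})$ queries, for every motif and every graph that contains it. We also show that some polynomial loss is unavoidable.

We then turn to the worst case over graphs with given numbers of edges and copies. For every motif of minimum degree at least two, we characterize up to a constant factor the number of vertices that must be inspected. The optimum is attained by sampling random stars and querying all pairs among their vertices. This determines the query complexity of these motifs up to a square.

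## 1 Introduction

Counting and sampling the copies of a small graph $H$ in a large graph $G$ are basic tasks in sublinear computation. We work in the *augmented query model* [ABG+18], which provides degree, neighbor and pair queries together with uniform edge samples. We write $n$, $m$ and $\bar h$ for the numbers of vertices, oriented edges and copies of $H$ in $G$.

Assadi, Kapralov and Khanna [AKK19] and Fichtenberger, Gao and Peng [FGP20] handle any motif with $\tilde O(m^{\rho(H)}/\bar h)$ queries, where $\rho(H)$ is the fractional edge cover number. Biswas, Eden and Rubinfeld [BER21] improved this to a *decomposition cost*, which depends on the counts of the stars and odd cycles into which $H$ decomposes. For each decomposition containing an odd cycle, they constructed a motif and a family of graphs on which their bound is tight. Tight bounds are also known for cliques, odd cycles and stars. These results leave open how close a general algorithm can come to the best possible cost for a given motif and a given graph.

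**The benchmark.** Algorithms receive $n$, an accuracy $\epsilon\le 1/2$, and a close estimate of $m$ (see Section 2). An algorithm is *correct* if, on every graph, it returns a value in $(1\pm\epsilon)\bar h$ with probability at least $2/3$. We define $\mathrm{OPT}_H(G)$ as the infimum, over correct algorithms, of the expected number of queries made on $G$. A competitor may have the labeled graph $G$ built into it, and then only needs to check that its input has about the same count.

The known bounds can be far from this benchmark. Let $H=K_{a,a}$ with $a\ge2$. Let $G$ be the disjoint union of $K_{y,y}$ and a matching, with $m=qy^2$ and $y$ large. All three bounds above are of order $q^a$. Yet $\mathrm{OPT}_H(G)=O(q)$ for constant $\epsilon$. Indeed, $O(q)$ queries verify that the input differs from $G$ in at most $\delta y^2$ edges, for a small constant $\delta$, and each such edge lies in $O(y^{2a-2})$ copies.

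### 1.1 Our results

Throughout, $H$ is a connected motif on $k\ge 2$ vertices, and hidden constants depend only on $k$.

#### 1.1.1 An algorithm that competes with all others on every graph

**Theorem 1.1.** *For every $H$ there is a correct algorithm, Count-$H$, whose expected query complexity on every graph $G$ containing $H$ is at most*
$$\big(\mathrm{OPT}_H(G)+1/\epsilon\big)^{10}\cdot(\log n)^{O(1)}.$$
*With probability at least $1-1/n$ it also produces a sampler, with the same cost per call, that returns each copy of $H$ with probability at least $(1-\epsilon)/\bar h$.*

The exponent 10 does not depend on the motif. So whenever some correct algorithm achieves a bound in terms of star counts, cycle counts, arboricity or any other feature of $G$, Count-$H$ achieves a fixed power of that bound without being told the feature. The exponent cannot be reduced to 1.

**Theorem 1.2.** *Let $H$ be a triangle with one pendant edge, and let $\epsilon=1/10$. For every correct algorithm there are arbitrarily large graphs $G$ on which it makes $\Omega(n^{3/11})$ queries in expectation, while $\mathrm{OPT}_H(G)=O(n^{5/22})$.*

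The best exponent in Theorem 1.1 therefore lies between $6/5$ and $10$. We do not determine it.

#### 1.1.2 A characterization of the worst case

An algorithm *touches* a vertex if the vertex appears in a query, an answer or the output. Fix $\epsilon=1/10$ and $h\ge1$. Consider the graphs, on any number of vertices, with at most $m$ oriented edges and at least $h$ copies of $H$, and assume that there is one. Let $Q_H(m,h)$ be the optimal worst-case expected number of queries for counting on these graphs. Let $T_H(m,h)$ be the same quantity for touched vertices. We take both to be at least 1.

An *extension* of $G$ adds new vertices and new edges, where each new edge has at least one new endpoint. Let $\sigma(G)$ be the least number of new edges in an extension that at least doubles the number of copies. Let $\sigma_H(m,h)$ be the minimum of $\sigma(G)$ over the graphs above.

**Theorem 1.3.**

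1. *For every $H$, given any $0<\sigma\le\sigma(G)$, one can count and sample copies of $H$ while touching $O(m/(\epsilon^2\sigma))$ vertices in expectation.*
2. *If $H$ has minimum degree at least two, then for all $m$ and $h$,*
$$T_H(m,h)=\Theta\!\left(\frac{m}{\sigma_H(m,h)}\right),\qquad\text{and hence}\qquad \Omega\!\left(\frac{m}{\sigma_H(m,h)}\right)\le Q_H(m,h)\le O\!\left(\frac{m^2}{\sigma_H(m,h)^2}\right).$$
*The same bounds hold for sampling.*

This is an analogue for motif counting of the Goldreich–Trevisan theorem on canonical testers [GT03]. The quantity $\sigma_H$ is purely extremal, and we do not claim a closed formula for it.

No exponent smaller than 2 works for all motifs. For $H=K_k$, a new vertex of degree $x$ lies in at most $x^{k-1}$ copies, so $\sigma_H(m,h)\ge h^{1/(k-1)}/2$. At $h=m^{k/2-1}$ this gives $m/\sigma_H=O(m^{k/(2k-2)})$, whereas $Q_H=\Omega(m)$ [ER18, AKK19].

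All our results concern queries, and Count-$H$ uses exhaustive search between them. A running time whose exponent is independent of $k$ would give a randomized fixed-parameter algorithm for $k$-clique.

### 1.2 Organization of the paper

Section 2 fixes notation and Section 3 explains the ideas. Section 4 contains the algorithms and Section 5 the lower bounds. Appendix A discusses related work and the sources of our tools.

## 2 Preliminaries and Notation

The graph $G=(V,E)$ is simple, $V=[n]$, and adjacency lists are ordered arbitrarily. We assume that $n$ is large in terms of $k$. We write $\Gamma(v)$ for the neighborhood of $v$ and $d(v)$ for its degree, so $m=\sum_v d(v)$. For a function $f$ and a set $S$, let $f(S)=\sum_{v\in S}f(v)$.

We count *embeddings*, that is, injective maps $V(H)\to V$ that preserve edges. Their number is $t=|\mathrm{Aut}(H)|\,\bar h$. For a partial map $\phi$, let $\mathrm{ext}(\phi)$ be the number of embeddings that extend it. Our algorithms discard isolated vertices when they draw them, and all maps in Section 4 avoid such vertices.

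**Knowledge of $m$.** Estimating $m$ is a separate problem (see [BCS26]). Every algorithm, ours or a competitor, receives a value $\hat m\in(1\pm\frac{\epsilon}{8k})m$ and must be correct for every such value. We measure $\mathrm{OPT}_H(G)$ at $\hat m=m$.

We describe our algorithms with $\hat m=m$. Any other admissible value multiplies each Poisson mean below by a factor in $1\pm\frac{\epsilon}{8k}$. This changes the expectation of each estimator by a factor in $1\pm\epsilon/4$, for which the proofs leave room. Otherwise it affects only constants.

**Poisson variables.** Let $P=(P_\omega)$ be independent Poisson variables with means $p_\omega$. We use the identity
$$\mathbb E[P_\omega\, g(P)]=p_\omega\,\mathbb E[g(P+\mathbf 1_\omega)].\tag{1}$$
We also use Harris's inequality: two decreasing functions of $P$ are nonnegatively correlated.

**Lemma 2.1.** *Suppose there are $N$ indices, and let $f_\omega\ge0$ be fixed. With probability at least $1-Ne^{-y}$,*
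$$\sum_\omega f_\omega P_\omega\le 2\sum_\omega f_\omega p_\omega+y\cdot\max\{f_\omega:P_\omega>0\},$$
*where an empty maximum is zero.*

*Proof.* For each positive value $M$ of $f$, let $S_M$ be the left side restricted to indices with $f_\omega\le M$. Since $e^x-1\le2x$ on $[0,1]$, we have $\mathbb E e^{S_M/M}\le\exp(2\sum f_\omega p_\omega/M)$. Apply Markov's inequality and a union bound over $M$. ∎

## 3 Overview of Our Results and Techniques

### 3.1 The algorithms

**A decomposition for each copy.** We draw a pool of stars and assemble copies of $H$ from all combinations of them. Each copy has its own decomposition into stars, chosen greedily from the sampling rates of its vertices.

With this choice, every term of the variance describes a way to clone a few vertices of $G$. The clones need few edges, and the term is the number of copies that they would create. Large variance therefore gives a small extension that doubles the count. This proves the first part of Theorem 1.3.

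**Learning where to look.** A competitor that knows $G$ may detect these clones by concentrating its queries on a few adjacency lists. We must find suitable lists ourselves, and we do so in $k$ rounds.

In round $j$ we imagine $j$ unseen vertices attached to the pool in an arbitrary way. We raise the sampling rates so that every attachment that creates many copies becomes easy to notice. The rounds run from $j=k$ down to $1$, and each round ensures that the estimates of the next one are concentrated.

The main difficulty is to keep the cost from being multiplied in every round. Lemma 4.8 shows that the required increase has cost polynomial in $\mathrm{OPT}_H(G)$, however large the pool is.

### 3.2 The lower bounds

An algorithm that makes $q$ queries usually misses a random set of $o(n/q)$ vertices. We let these vertices play the new vertices of an extension, and rewire edges so that the degrees it sees are unchanged. A correct algorithm thus certifies that a large family of extensions creates few copies, which is the hypothesis of Lemma 4.8.

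For Theorem 1.3 we hide one extension among many groups of pendant edges. For Theorem 1.2 we hide a small set of vertices that only the competitor can recognize.

## 4 Upper Bounds for Counting and Sampling Arbitrary Motifs

### 4.1 A pooled star sampler

A *rate pair* $(r,s)$ consists of a number $s>0$ and a function
$$r(v)=\nu+d(v)/s+\alpha(\Gamma(v)),$$
where $\nu\ge0$, and $\alpha\ge 0$ is supported on vertices already touched. Thus $r(V)=\nu n+m/s+\sum_w\alpha(w)d(w)$. For $\lambda\ge1$, the pair $(\lambda r,s/\lambda)$ is again a rate pair.

A *piece* is a vertex of $H$, its *center*, together with a possibly empty set of its neighbors, its *petals*. A *placement* $\omega$ maps a piece injectively into $V$. It sends the center to a vertex $v_\omega$, and each petal to a neighbor $w$ of $v_\omega$ with $s\,r(v_\omega)r(w)\le1$.

The center has *multiplicity* $1/r(v_\omega)$, and each petal has multiplicity $s\,r(v_\omega)$. The product of these multiplicities is the weight $\mathrm{wt}(\omega)$.

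> **Draw-Pool$(r,s)$**
> 1. For each piece without petals, draw $\mathrm{Poi}(\nu n)$ uniform vertices, the first endpoints of $\mathrm{Poi}(m/s)$ uniform edges, and $\mathrm{Poi}(\alpha(w)d(w))$ uniform neighbors of each $w$.
> 2. For each piece with $p\ge1$ petals, draw $\mathrm{Poi}(m/s)$ uniform edges. Complete each edge $(v,w)$ to a star by drawing $p-1$ more uniform neighbors of $v$.
> 3. Query the degrees of, and all pairs among, the vertices drawn and the support of $\alpha$. This reveals $r$ on the vertices drawn.
> 4. Keep the vertices of Step 1. Keep each star of Step 2 that is a placement with probability $(d(v)/(s\,r(v)))^{p-1}$.

The kept objects are called *samples*. Each placement $\omega$ is sampled $P_\omega\sim\mathrm{Poi}(1/\mathrm{wt}(\omega))$ times, independently of the others. Sums over samples count repetitions. The procedure draws $O(r(V))$ vertices in expectation.

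In Step 2, each vertex of a star is distributed proportionally to degree. Hence, for every $w\in V$,
$$\mathbb E[\#\text{samples containing }w]=O(r(w)),\qquad \mathbb E[\#\text{samples with petals}]=O(m/s).\tag{2}$$

Let $W\subseteq V(H)$ and let $\psi$ be an embedding of $H[W]$. Scan $W$ in increasing order of $r(\psi(x))$, breaking ties in a fixed way. On reaching $x$, let $o$ be the earliest center adjacent to it in $H$. If $o$ exists and $s\,r(\psi(o))r(\psi(x))\le1$, make $x$ a petal of $o$. Otherwise make $x$ a center.

This splits $\psi$ into a set $\mathrm{Dec}(\psi)$ of placements. Let $\mu_x$ be the multiplicity of $x$.

**Lemma 4.1.** *We have $\mu_x\le1/r(\psi(x))$ for every $x$, and $\mu_x\mu_y\le s$ for every edge $xy$ of $H[W]$.*

*Proof.* By construction, $\mu_x$ is the minimum of $1/r(\psi(x))$ and the values $s\,r(\psi(o))$ over earlier adjacent centers $o$. This gives the first claim.

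Suppose $x$ precedes $y$. If $x$ is a center, then $\mu_y\le s\,r(\psi(x))=s/\mu_x$. If $x$ is a petal of $o$, then $\mu_x=s\,r(\psi(o))\le s\,r(\psi(y))\le s/\mu_y$. ∎

For a family $\mathcal F$ of embeddings of $H[W]$, define
$$X(\mathcal F)=\sum_{\psi\in\mathcal F}\ \prod_{\omega\in\mathrm{Dec}(\psi)}\mathrm{wt}(\omega)P_\omega .$$
Then $\mathbb E X(\mathcal F)=|\mathcal F|$, and only embeddings into the pool contribute. We write $X_Z(\mathcal F)$ for the value after a set $Z$ of samples is deleted. Also define
$$\Delta(\mathcal F)=\max_{\psi\in\mathcal F}\sum_{\emptyset\ne A\subseteq\mathrm{Dec}(\psi)}\Big(\prod_{\omega\in A}\mathrm{wt}(\omega)\Big)\cdot\big|\{\psi'\in\mathcal F:A\subseteq\mathrm{Dec}(\psi')\}\big|.$$
If $W$ or $\mathcal F$ is empty, then $X_Z(\mathcal F)=|\mathcal F|$ always, and we set $\Delta(\mathcal F)=0$.

**Lemma 4.2.** *Let $W$ and $\mathcal F$ be nonempty, and write $X=X(\mathcal F)$ and $\Delta=\Delta(\mathcal F)$.*

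1. *$\mathrm{Var}\,X\le|\mathcal F|\Delta$.*
2. *Choose $\psi$ with probability proportional to its term in $X$, failing if $X=0$. Each $\psi\in\mathcal F$ is chosen with probability at least $1/(|\mathcal F|+\Delta)$.*
3. *With probability at least $1-2^z\exp(-|\mathcal F|/(2^{k+3}\Delta))$, every set $Z$ of at most $z$ samples satisfies $X_Z(\mathcal F)>|\mathcal F|/2^{k+1}$.*

*Proof.* Let $Y_\psi$ be the increase in $X$ when one is added to $P_\omega$ for each $\omega\in\mathrm{Dec}(\psi)$. Expanding the products shows that $Y_\psi$ is increasing in $P$ and that $\mathbb E Y_\psi\le\Delta$.

By (1), the term of $\psi$ multiplied by $g(X)$ has expectation $\mathbb E\,g(X+Y_\psi)$. Taking $g(x)=x$ gives the first claim. Taking $g(x)=1/x$ and applying Jensen's inequality gives the second.

For the third, let $F(y)=\mathbb E e^{-yX}$. The inequalities of Harris and Jensen give
$$-F'(y)=\sum_\psi\mathbb E\big[e^{-yX}e^{-yY_\psi}\big]\ge|\mathcal F|F(y)e^{-y\Delta}.$$
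So $\ln F(1/\Delta)\le-(1-1/e)|\mathcal F|/\Delta$. Markov's inequality yields $\Pr[X\le|\mathcal F|/2]\le e^{-|\mathcal F|/(8\Delta)}$.

Now keep each sample with probability $1/2$ and double all weights. The same tail bound applies to the resulting estimator, with $2^k\Delta$ in place of $\Delta$. If a set $Z$ violates the third claim, it is removed with probability at least $2^{-z}$, and the resulting estimator is then at most $|\mathcal F|/2$. The claim follows. ∎

**Definition 4.3.** A *blow-up* is a triple $(U,\phi,b)$ with $U\subseteq V(H)$, $\phi:U\to V$ and $b\in[1,\infty)^U$. It is *cheap* for $(r,s)$ if

- $b_u\,r(\phi(u))\le1$ for all $u\in U$, and
- $b_ub_{u'}\le s$ for all edges $uu'$ of $H[U]$.

Its *gain* is $\Pi b\cdot\mathrm{ext}(\phi)$, where $\Pi b=\prod_u b_u$. Let $L_j$ be the largest gain of a cheap blow-up with $|U|\ge j$, or zero if there is none.

**Lemma 4.4.** *Let $(U,\phi,b)$ be cheap for $(r,s)$, with $|U|=j\ge0$. Let $\mathcal F$ consist of the embeddings $\psi$ of $H-U$ such that $\phi\cup\psi$ embeds $H$ and*
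$$b_u\le s\,r(\psi(y))\quad\text{for every edge }uy\text{ of }H\text{ with }u\in U,\ y\notin U.\tag{3}$$
*Then $\Pi b\cdot(\mathrm{ext}(\phi)-|\mathcal F|)\le kL_{j+1}$. Moreover, with respect to the pair $(\lambda r,s/\lambda)$,*
$$\Delta(\mathcal F)\le\frac{2^k}{\lambda}\max\Big\{|\mathcal F|,\frac{L_{j+1}}{\Pi b}\Big\}.$$

*Proof.* Suppose (3) fails at $y$, with $\psi(y)=w$. Let $u$ be the neighbor of $y$ in $U$ with the largest $b_u$. Then $w\in\Gamma(\phi(u))$, and $1\le d(\phi(u))\le s/b_u<1/r(w)$.

Adding $y\mapsto w$ with multiplicity $s/b_u$ therefore gives a cheap blow-up. So $\Pi b\cdot\mathrm{ext}(\phi,y\mapsto w)\le L_{j+1}b_u/s$. Summing over the at most $s/b_u$ choices of $w$, and over $y$, proves the first claim.

Next consider a term in the definition of $\Delta(\mathcal F)$, and let $W'$ be the set of motif vertices covered by $A$. The term is at most
$$\prod_{x\in W'}\mu_x\cdot\min\{|\mathcal F|,\ \mathrm{ext}(\phi\cup\psi|_{W'})\}.$$
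If $\mu_x<1/\lambda$ for every $x\in W'$, this is at most $|\mathcal F|/\lambda$.

Otherwise multiply one $\mu_x\ge1/\lambda$ by $\lambda$. By Lemma 4.1 and (3), the multiplicities on $U\cup W'$ satisfy both inequalities of Definition 4.3. Remove the vertices of multiplicity less than one, which can only increase the gain. What remains is a cheap blow-up on at least $j+1$ vertices. Hence the term is at most $L_{j+1}/(\lambda\,\Pi b)$. ∎

Let $\mathcal F_H$ be the family of all embeddings of $H$. The case $U=\emptyset$ gives, for the pair $(\lambda r,s/\lambda)$,
$$\Delta(\mathcal F_H)\le2^k\max\{t,L_1\}/\lambda.\tag{4}$$

**Proof of Theorem 1.3, part 1.** Put $s=\sigma/(2k^2)$ and $r(v)=d(v)/s$. Given a cheap blow-up with $U\neq\emptyset$, add a group of $\lfloor b_u\rfloor$ new vertices for each $u\in U$. Join this group to $\Gamma(\phi(u))$, and join two groups completely if their motif vertices are adjacent.

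This extension has at most $k^2s<\sigma(G)$ new edges, so it creates fewer than $t$ embeddings. The number it creates is also at least $2^{-k}$ times the gain. Thus $L_1\le2^kt$.

Run Draw-Pool$(\lambda r,s/\lambda)$ with $\lambda=1000\cdot4^k/\epsilon^2$. By (4), $\Delta(\mathcal F_H)\le\epsilon^2t/1000$. Lemma 4.2 supplies both the estimate and the sampler. The expected number of touched vertices is $O(\lambda m/s)$. ∎

### 4.2 The general algorithm

The algorithm tries a budget $q$, with $s=m/q$. The constants $C_1,\dots,C_4$ depend only on $k$ and are chosen in this order. Put $\Lambda=C_2q^2$ and $\ell=C_3\log^kn$.

**Definition 4.5.** Fix a pool and an integer $j$. A *repair* consists of a set $Z$ of at most $C_1q^2$ samples and a function $\beta\ge0$ on the pool vertices with $\sum_w\beta(w)d(w)\le C_1q^3$. A *threat* to the repair consists of:

- a set $U\subseteq V(H)$ of size $j$;
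- powers of two $1\le b_u\le\min\{s,n/q\}$ for $u\in U$, with $b_ub_{u'}\le s$ on the edges of $H[U]$;
- sets $N_u$ of pool vertices with $b_u\,\beta(N_u)\le1$, for $u\in U$.

The *value* of the threat is $\Pi b\cdot X_Z(\mathcal N)$. Here $\mathcal N$ consists of the embeddings $\psi$ of $H-U$ with $\psi(y)\in N_u$ for every edge $uy$ from $U$ to its complement.

Values can be computed from the pool. The set of threats depends on $\beta$ through finitely many linear inequalities, so an optimal repair can be found without further queries.

> **Try$(q)$**
> 1. Set $r(v)=q/n+d(v)/s$.
> 2. For $j=k,k-1,\dots,1$:
>    - Run Draw-Pool$(\Lambda r,s/\Lambda)$.
>    - Choose a repair $(Z,\beta)$ that minimizes the largest value of a threat. Call this value $\tau_j$ (zero if there is no threat).
>    - Replace $r(v)$ by $r(v)+\beta(\Gamma(v))$.
> 3. Let $\tau=\sum_j\tau_j$ and $\lambda=C_4\ell/\epsilon^2$. Let $\hat t$ be the median of $X(\mathcal F_H)$ over $\Theta(\log n)$ independent runs of Draw-Pool$(\lambda r,s/\lambda)$.
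> 4. Accept if $\hat t\ge\tau/\ell$.
>
> **Count-$H$**
> 1. Start with $q=\lceil\log n+1/\epsilon\rceil$.
> 2. If $q^5\ge n$, query all pairs and answer exactly.
> 3. Run Try$(q)$ up to $5\log_2 n$ times. At the first acceptance, return $\hat t/|\mathrm{Aut}(H)|$.
> 4. Double $q$ and go to Step 2.

### 4.3 Soundness

**Lemma 4.6.** *On every graph, with probability at least $1-n^{-3}$, the rates at the end of Step 2 of Try satisfy $L_1=O(\tau)$.*

*Proof.* Consider round $j$, and let $L_{j+1}$ refer to the rates at its start. Take a cheap blow-up with $|U|=j$ whose multiplicities are powers of two, and let $\mathcal F$ be as in Lemma 4.4.

Suppose that $\Pi b\,|\mathcal F|>L_{j+1}$. Then $\Delta(\mathcal F)\le2^k|\mathcal F|/\Lambda$. By Lemma 4.2, every repair has $X_Z(\mathcal F)>|\mathcal F|/2^{k+1}$, except with probability $2^{C_1q^2}\exp(-\Lambda/2^{2k+3})$. There are $O(n^{2k})$ such blow-ups, and $q\ge\log n$. So for large $C_2$ this holds for all of them, in all rounds, with probability at least $1-n^{-3}$.

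Now suppose that the blow-up is still cheap after the update. Let $N_u$ be the set of pool vertices adjacent to $\phi(u)$. Cheapness implies that these sets, with $U$ and $b$, form a threat. Its value is at least $\Pi b\cdot X_Z(\mathcal F)$. In all cases, therefore,
$$\Pi b\,|\mathcal F|\le\max\{L_{j+1},\,2^{k+1}\tau_j\}.$$
By Lemma 4.4, the gain is $O(L_{j+1}+\tau_j)$.

Rounding multiplicities down to powers of two loses a factor of at most $2^k$, and increasing $r$ creates no new cheap blow-ups. Thus $L_j=O(L_{j+1}+\tau_j)$ after the round. Induct from $L_{k+1}=0$. ∎

### 4.4 Completeness

Let $K=4k^2$. For an extension of $G$, let $x_w$ be the number of new edges at an old vertex $w$. Call $w$ *overloaded* if $x_w>Kd(w)/q$.

We say that $G$ is *$q$-stable* if there is a function $a:V\to\mathbb R_{\ge0}$ with $a(V)\le q$ such that every extension with the following three properties has at most $8t$ embeddings of $H$:

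- it has at most $Kn/q$ new vertices;
- it has at most $Km/q$ new edges;
- its set $M$ of overloaded vertices satisfies $a(M)\le K$.

**Lemma 4.7.** *Every graph $G$ containing $H$ is $q$-stable for all $q\ge q^*$, where $q^*=O((\mathrm{OPT}_H(G)+1/\epsilon)\log n)$.*

We prove this lower bound in Section 5.1. The next lemma is the core of the analysis.

**Lemma 4.8.** *Suppose $G$ is $q$-stable. In any round of Try$(q)$, whatever the current rates are, $\tau_j=O(t\log^kn)$ with probability at least $1-1/(4k)$.*

*Proof.* Write $r'=\Lambda r$ for the rates of the pool. We exhibit a good repair. It uses the function $a$, which the algorithm does not need to know.

**Step 1: the repair.** Define
$$\alpha^*(w)=\frac{q\,a(w)}{d(w)},\qquad r^*(v)=\frac qn+\frac{d(v)}s+\alpha^*(\Gamma(v)).$$
Then $r^*(V)\le3q^2$. Call a placement *undersampled* if it contains a vertex $v$ with $r'(v)<r^*(v)$. Let $Z$ be the set of undersampled samples. By (2), $\mathbb E|Z|=O(q^2)$.

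For samples $\omega,\omega'$ of different pieces, put
$$\kappa(\omega,\omega')=\sum_{v\in\omega,\ v'\in\omega',\ vv'\in E}\frac1{s\,r'(v)r'(v')}.$$
For each sample $\omega$, put
$$\theta(\omega)=\frac{r^*(v_\omega)}{r'(v_\omega)}+\frac{\mathbf 1[\omega\text{ has petals}]}{\Lambda}+\sum_{\omega'}\kappa(\omega,\omega'),$$
where $\omega'$ ranges over the samples of all other pieces.

Sum each of the three terms over all samples. By (2) and the independence of different pieces, the expectations are $O(r^*(V))$, $O(m/s)$ and $O(m/s)$. Hence $\mathbb E\sum_\omega\theta(\omega)=O(q^2)$.

For a pool vertex $w$, let
$$\beta(w)=\alpha^*(w)+\sum_{\text{samples }\omega\ni w}\Big(\frac{q\,\theta(\omega)}{d(w)}+\frac1{s\,r'(w)}\Big).$$
Using (2) again, $\mathbb E\sum_w\beta(w)d(w)=O(q^3)$. The constants here do not depend on $r$ or $\Lambda$. For large $C_1$, Markov's inequality shows that $(Z,\beta)$ is a repair with probability at least $1-1/(8k)$.

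**Step 2: samples attached through low degrees.** Fix a threat. Its value is a sum over tuples of samples. Only *usable* samples occur in this sum: those outside $Z$ that satisfy $\omega(y)\in N_u$ for every edge $uy$ from $U$ to their piece.

Call a placement *low* if $d(\omega(y))<qb_u$ for some such edge, and *high* otherwise. This distinction depends on $U$ and $b$, but not on the sets $N_u$.

Split the value into $O(1)$ parts, according to the partition of $V(H)\setminus U$ into pieces and according to which pieces are placed low. Fix one part, with $g\ge0$ low pieces. It is at most
$$\Pi b\sum_{\omega_1,\dots,\omega_g}\ \prod_{i\le g}\mathrm{wt}(\omega_i)\cdot X\big(\mathcal E(\omega_1,\dots,\omega_g)\big).\tag{5}$$
Here $\omega_i$ ranges over the usable low samples of the $i$th low piece. The family $\mathcal E(\cdot)$ consists of the embeddings of $H-U$ whose decomposition is formed by the listed placements together with high, not undersampled, placements of the remaining pieces.

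Let $e(\omega)=\sum_u b_u/(s\,r'(v_\omega))$, where $u$ ranges over the vertices of $U$ adjacent to the center of the piece. For each piece,
$$\sum_{\omega\text{ usable and low}}\big(\theta(\omega)+e(\omega)\big)\le\sum_{u\in U}b_u\,\beta(N_u)\le k.\tag{6}$$
Indeed, if $\omega$ is low because of the edge $uy$, then $\theta(\omega)\le b_u\,q\,\theta(\omega)/d(\omega(y))$. These quantities and the summands of the $e(\omega)$ are distinct summands of the middle expression.

For a tuple in (5), define recursively
$$\theta_i=\theta(\omega_i)+e(\omega_i)+\sum_{i'<i}\kappa(\omega_{i'},\omega_i)/\theta_{i'} .$$
Fix $\omega_1,\dots,\omega_{i-1}$. Since $\sum_{\omega_i}\kappa(\omega_{i'},\omega_i)\le\theta_{i'}$, inequality (6) gives $\sum_{\omega_i}\theta_i\le2k$. So the sum of $\prod_i\theta_i$ over all tuples is at most $(2k)^k$. It therefore suffices to prove, for each tuple, that
$$\Pi b\prod_{i\le g}\frac{\mathrm{wt}(\omega_i)}{\theta_i}\cdot X\big(\mathcal E(\omega_1,\dots,\omega_g)\big)=O(t\log^kn).\tag{7}$$

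**Step 3: the other samples.** The variable $X(\mathcal E(\omega_1,\dots,\omega_g))$ in (5) and (7) is understood with the listed placements held fixed: its product runs only over the remaining pieces. It is linear in the Poisson variables of each remaining piece, with coefficients that depend only on the other pieces.

Apply Lemma 2.1 to these pieces one at a time, with $y=O(\log n)$. At a cost of a factor $O(\log n)$, each piece is either averaged out or fixed to one of its samples. We obtain high samples $\omega_{g+1},\dots,\omega_{g'}\notin Z$ of distinct remaining pieces, possibly none, such that
$$X\big(\mathcal E(\omega_1,\dots,\omega_g)\big)\le O(\log^kn)\prod_{g<i\le g'}\mathrm{wt}(\omega_i)\cdot|\mathcal E|,\qquad \mathcal E=\mathcal E(\omega_1,\dots,\omega_{g'}).\tag{8}$$
There are only $n^{O(1)}$ choices of $U$, $b$, the part, and the fixed placements. So with probability at least $1-1/(8k)$, such a bound holds for all of them simultaneously. We may assume that $\mathcal E\ne\emptyset$.

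**Step 4: an extension that realizes the bound.** Let $A$ be the set of motif vertices covered by $\omega_1,\dots,\omega_{g'}$, and let $\chi:A\to V$ give their images. If $x$ is the center of $\omega_i$ with $i\le g$, call $x$ *scaled* and set $c_x=\mu_x/\theta_i$. For the other $x\in A$ set $c_x=\mu_x$, and for $u\in U$ set $c_u=b_u$. By (8), the left side of (7) is at most
$$O(\log^kn)\cdot|\mathcal E|\prod_{x\in U\cup A}c_x.\tag{9}$$

We first note that
$$c_x\,r^*(\chi(x))\le1\qquad\text{for all }x\in A.\tag{10}$$
For scaled $x$ this follows from the first term of $\theta$. For the others it follows from Lemma 4.1, because the samples are not in $Z$.

Next, $c_xc_y\le s$ for every edge $xy$ of $H[U\cup A]$. The cases are as follows.

- Both ends lie in $U$. This is part of the definition of a threat.
- Both ends lie in $A$ and neither is scaled. Lemma 4.1, applied to a member of $\mathcal E$, gives $\mu_x\mu_y\le s/\Lambda$.
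- Both ends lie in one sample $\omega_i$ and one is scaled. Then $\mu_x\mu_y\le s/\Lambda$ and $\theta_i\ge1/\Lambda$.
- The ends lie in different samples $\omega_i,\omega_{i'}$ and at least one is scaled. Then $\mu_x\mu_y\le s\,\kappa(\omega_i,\omega_{i'})$. If only the end in $\omega_i$ is scaled, use $\theta_i\ge\kappa(\omega_i,\omega_{i'})$. If both are scaled, use $\theta_i\theta_{i'}\ge\kappa(\omega_i,\omega_{i'})$.
- $x\in U$ and $y$ is the scaled center of $\omega_i$. Use $\theta_i\ge e(\omega_i)\ge b_x\mu_y/s$.
- $x\in U$ and $y$ is an unscaled vertex of a low sample. Then $\chi(y)\in N_x$, so $b_x\mu_y/s\le b_x\beta(\chi(y))\le1$.
- $x\in U$ and $y$ lies in a high sample. Then $b_x\le d(\chi(y))/q$, and $c_y\le s/d(\chi(y))$ by (10).

Let $A'=\{x\in A:c_x\ge1\}$. For each $x\in U\cup A'$, add to $G$ a group of $\lfloor c_x\rfloor$ new vertices. Add edges as follows.

- Join two groups completely if their motif vertices are adjacent.
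- Join the group of $x\in A'$ to $\Gamma(\chi(x))$.
- Join the group of $u\in U$ to every $w$ with $d(w)\ge qb_u$, and to $\chi(y)$ for every neighbor $y\in A\setminus A'$ of $u$.

Take any $\psi\in\mathcal E$. Send each $x\in U\cup A'$ to any vertex of its group, and follow $\psi$ elsewhere. This embeds $H$, since the pieces outside $A$ are placed high. Different choices give different embeddings. The extension therefore has at least $2^{-k}|\mathcal E|\prod_{x\in U\cup A}c_x$ embeddings.

We now check the three conditions of stability.

*Vertices.* By (10) and the definition of a threat, every group has at most $n/q$ vertices.

*Edges.* There are at most $s$ edges between two groups. By (10), the group of $x\in A'$ sends at most $s$ edges to old vertices. The group of $u\in U$ sends at most $\sum_wd(w)/q+kb_u\le(k+1)s$. The total is at most $Ks$.

*Overloaded vertices.* An overloaded vertex $w$ is joined to some group of size greater than $d(w)/q$. For the group of $x\in A'$, the vertices $w$ with this property have total $a$-weight at most $c_x\alpha^*(\Gamma(\chi(x)))\le1$. For the group of $u\in U$, they belong to low samples and hence to $N_u$, so their total $a$-weight is at most $b_u\alpha^*(N_u)\le b_u\beta(N_u)\le1$. Thus $a(M)\le k$.

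By stability, the extension has at most $8t$ embeddings. So (9) is $O(t\log^kn)$, which proves (7) and the lemma. ∎

### 4.5 Proof of Theorem 1.1

Choose $C_3$ so that $\tau\le\ell t/2$ whenever the bound of Lemma 4.8 holds in all rounds.

*Correctness.* Consider a run of Try, and put $t'=\max\{t,\tau/\ell\}$. For large $C_4$, Lemma 4.6 and (4) give $\Delta(\mathcal F_H)\le\epsilon^2t'/1000$ in Step 3. By Lemma 4.2 and Chebyshev's inequality, the median satisfies $|\hat t-t|\le\epsilon t'/10$. Both statements hold with probability $1-O(n^{-3})$.

If the run accepts, then $t'\le\max\{t,\hat t\}$, and so $t'\le2t$. Hence $\hat t\in(1\pm\epsilon/5)t$ and $\Delta(\mathcal F_H)\le\epsilon t/10$. Lemma 4.2 then supplies the sampler, using a fresh pool for each call. There are $O(\log^2n)$ runs, so a union bound applies.

*Cost.* Throughout a run, $r(V)\le2q+kC_1q^3$. Since $q\ge1/\epsilon$, the number of draws in each pool is Poisson with mean $O(q^5\ell)$. A run therefore makes $q^{10}(\log n)^{O(1)}$ queries in expectation.

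By Lemmas 4.7 and 4.8, each run with $q\ge q^*$ accepts with probability at least $1/2$. The algorithm passes the first such $q$ with probability at most $n^{-5}$, and all later work has expected cost $\tilde O(n^2)$. If it queries all pairs earlier, that costs at most $n^2\le q^{10}$. The total is $(q^*)^{10}(\log n)^{O(1)}$, as claimed. ∎

## 5 Lower Bounds

### 5.1 A lower bound for every graph: proof of Lemma 4.7

Let $\mathcal B$ be a correct algorithm that makes $q_0\le\mathrm{OPT}_H(G)+1$ queries on $G$ in expectation. Let $p(v)$ be the probability that it touches $v$, so $p(V)\le2q_0$. Set
$$a=100Kp,\qquad\delta=\frac1{2000(q_0+k/\epsilon)},\qquad q^*=\frac{100K\ln n}{\delta}.$$
For $q\ge q^*$ we have $a(V)\le q$. Suppose that an extension $G^+$ satisfies the three conditions and has more than $8t$ embeddings. Its overloaded set $M$ has $p(M)\le1/100$.

Put each vertex of $V$ in a set $R$ independently with probability $\delta$. Each of the following holds with probability at least $0.9$.

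1. $p(R)\le1/100$.
2. $d(R)\le10\delta m$.
3. At least half of the embeddings in $G^+$ avoid $R$.
4. $|R|$ is at least the number of new vertices, and every $w\notin M$ has at least $x_w$ neighbors in $R$.

The first three follow from Markov's inequality. In the fourth, each expectation is at least $100\ln n$ times the required integer, so the Chernoff bound applies. Fix an $R$ with all four properties.

Identify the new vertices with distinct vertices of $R$, and modify $G$ as follows.

- Add the edges that $G^+$ has between new vertices.
- For $w\notin R\cup M$, replace $\Gamma(w)\cap R$ by a subset of $R$ of the same size that contains the new neighbors of $w$. Store it in the same positions of the list of $w$.
- For $w\in M\setminus R$, add the missing edges to its new neighbors.

The result is a simple graph $G'$ on $[n]$ that contains a copy of $G^+-R$. It therefore has more than $4t$ embeddings.

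We deleted at most $10\delta m$ edges and inserted at most $11\delta m$. So $\hat m=m$ is admissible for $G'$, and uniform edge samples from the two graphs have variation distance at most $42\delta$. Every other query has the same answer in both graphs, unless it touches $R\cup M$ in $G$.

We can thus couple the two runs of $\mathcal B$ so that they differ with probability at most $p(R)+p(M)+42\delta q_0<1/3$. But the sets of acceptable answers for $G$ and $G'$ are disjoint, which contradicts correctness. ∎

### 5.2 Proof of Theorem 1.3, part 2

The upper bounds follow from part 1, since $\sigma_H(m,h)$ can be computed by exhaustive search. A query touches at most two vertices, so it remains to bound $T_H$ from below. Put $\sigma=\sigma_H(m,h)$. We may assume that $m/\sigma$ exceeds a large constant.

**Making room.** Take a graph attaining $\sigma$, with $t$ embeddings, and a doubling extension $B$ with $\sigma$ edges. If the graph has more than $m/2$ oriented edges, keep a random half of its edges. By averaging, we obtain a subgraph with at most $m/2$ oriented edges in which $B$ creates at least $ct$ embeddings, for a constant $c>0$.

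Let $f(i)$ be the number of embeddings after adding to this subgraph $i$ copies of $B$ on disjoint new vertices. Then $f(0)\le t$, and $f(i)-f(0)$ is superadditive. For $i=\lceil1/c\rceil$ we get $f(i)\ge f(0)+t\ge2f(0)$, and hence
$$f(3i)\ge3f(i)-2f(0)\ge2f(i).$$
So some graph $G$ has at least $h$ copies, at most $3m/4$ oriented edges, and a doubling extension $B'$ with $\sigma'=O(\sigma)$ edges.

**The hard graphs.** Let $J=\lfloor m/(8\sigma')\rfloor$. Add disjoint sets $Y_1,\dots,Y_J$ of $2\sigma'$ vertices each. On each $Y_i$, add a version of $B'$ in which every edge has its own private new endpoints. Call the result $G_0$. It has at most $m$ oriented edges. Every added edge has an endpoint of degree one, so it lies in no copy of $H$.

Let $G_i$ be obtained by using the true extension $B'$ on $Y_i$, keeping the position of each edge in the lists of old vertices. It has the same numbers of vertices and edges as $G_0$, and at least twice as many copies. Couple edge samples through the natural bijection between the edges. The runs on $G_0$ and $G_i$ then agree until $Y_i$ is touched.

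If an algorithm touches at most $J/10$ vertices of $G_0$ in expectation, it touches some $Y_i$ with probability at most $1/10$. It cannot then count correctly on both $G_0$ and $G_i$. Nor can it sample, since its output on $G_i$ must meet $Y_i$ with probability at least $0.45$. ∎

### 5.3 Proof of Theorem 1.2

A *random lift* of a graph replaces its vertices by sets of equal size, called fibers, and its edges by independent uniform perfect matchings. Let $d$ be large and put $N=2(d-1)d^8$. The graph $G$ has two parts:

- a random lift of $K_{d-1,d-1}$ on a set $R$ of $N$ vertices, with one more vertex $u$ adjacent to all of $R$;
- a random lift of $K_{d,d}$ on a set $S$ of $d^2N$ vertices.

Names and list orders are uniformly random. All degrees other than $d(u)$ equal $d$. We have $n=\Theta(d^{11})$ and $m=\Theta(d^3N)$.

Let $e(v)$ be the number of edges inside $\Gamma(v)$. The number of copies of $H$ is $\sum_v(d(v)-2)e(v)$. In $G$ this is $(1+o(1))N^2d/2$, and almost all of it comes from $u$.

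With probability $1-o(1)$, every nonempty set of $y\le N\sqrt d$ vertices of $S$ spans fewer than $6y$ edges. Indeed, the fibers of $S$ have size $f=dN/2$, so the probability of a violation of size $y$ is at most
$$\binom{2df}{y}\binom{y^2}{6y}\Big(\frac2f\Big)^{6y}\le\big(2ed\,(y/f)^5\big)^y\le\big(64e\,d^{-3/2}\big)^y.$$

**The competitor.** Fix a graph $G$ with this property. Put $s=\delta N\sqrt d$ for a small constant $\delta$. The competitor checks that $n$ is as expected, that $\hat m=m$, and that $d(u)=N$. It checks that $O(m/s)$ random edges belong to $G$, and it reads the lists of $O(Nd/s)$ random vertices of $R$.

If everything matches, it returns the count of $G$. Otherwise it reads the whole input. Its cost on $G$ is $O(d^{5/2})$.

An input that passes with probability more than $1/3$ has at most $s$ edges outside $G$. It also has at most $s/d$ vertices of $R$ whose lists have changed. Let $x_v$ be the number of edges at $v$ that are outside $G$. We bound the count of such an input.

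- The value $e(u)$ changes by at most $2s$, so the term of $u$ changes by $o(N^2d)$.
- The vertices $v\ne u$ with $x_v<d$ contribute $O(nd^3)=o(N^2d)$.
- Any other $v\neq u$ has degree at most $2x_v\le2s$, and at most $d+s/d$ neighbors in $R$. So $e(v)\le s+12s+d(d+s/d)=O(s)$. Together these vertices contribute $O(s^2)=O(\delta^2N^2d)$.

For small $\delta$ the competitor is correct, and $\mathrm{OPT}_H(G)=O(d^{5/2})$.

**An arbitrary algorithm.** Let $G^\circ$ be a random lift of $K_{d,d}$ on $n-1$ vertices together with one isolated vertex, again with random names and orders. It has no triangle, and $\hat m=m(G)$ is admissible for it.

Consider an ideal oracle that answers from disjoint infinite $d$-regular trees, with fresh random names and random list orders. It starts a new tree for each edge sample and each unseen name. It answers a pair query positively only for an edge already seen.

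Expose the lifts as the first $T\le d^3$ queries arrive. The real answers can be coupled with the ideal ones until one of three events occurs:

- a newly exposed endpoint was seen before;
- a pair query finds an unseen edge;
- the exceptional vertex ($u$, or the isolated vertex) appears.

All fibers have size at least $d^8$, so the first two events have probability $O(T^2/d^8)$. In $G^\circ$ the third has probability $O(T/n)$.

In $G$, a new tree lies in $R$ with probability $O(d^{-2})$. At a vertex of $R$, the position of $u$ is uniform among the at least $d-1$ positions not occupied by the edge through which the vertex was reached. These choices can be made independently of the ideal answers. An edge sample contains $u$ with probability $O(d^{-3})$. So the third event has probability $O(T/d^3)$.

A correct algorithm must distinguish $G$ from $G^\circ$. It therefore makes $\Omega(d^3)$ queries on the random graph $G$ with constant probability. Hence its expected cost is $\Omega(d^3)$ on some $G$ that has the sparsity property above. ∎

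## A Related Work

The closest work on adapting to the input is by Eden, Rubinfeld and Vasilyan [ERV25]. Their triangle counter is correct on all graphs and makes $\tilde O(m\alpha/\bar h+m/\bar h^{2/3})$ queries, where $\alpha$ is the arboricity. Our outer loop, which doubles a budget until a sound test accepts, follows their scheme.

Recent work also gives refined bounds for edge counts, sums and moments [FS26, BMP26]. Instance optimality for detecting subgraphs is studied in [BGN23]. Hamiltonian motifs are treated without edge samples in [ELRR25]. Our benchmark is a version of randomized certificate complexity [Aar08]. We know of no earlier bound for arbitrary motifs that is within a motif-independent power of it.

Several of our tools come from earlier work.

- Drawing a star from one edge and a few neighbor queries is from [BER21].
- The estimator $X$ is of Horvitz–Thompson type. Variance analyses organized by overlapping copies appear in [KP17, KW18].
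- The lower tail in Lemma 4.2 adapts the proof of Janson's inequality [Jan90], combined with a standard thinning argument.
- Step 3 of Lemma 4.8 is a simple form of the Kim–Vu induction [KV00].
- Removing one unknown vertex per round resembles the classical simulation of certificates by decision trees.
- Hiding a small structure in one of many locations is a standard lower bound method, developed systematically in [ER18].
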